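\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NC}{\operatorname{N}_1}
\newcommand{\ND}{\operatorname{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Rat}{{\operatorname{RatCurves}}^{n}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}

\title{Bounds for the sum of the lengths of extremal rays of Fano manifolds}
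\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a complex Fano manifold $X$ of dimension $n$, let $s(X)$ be the sum of
$l(R)-1$ over its extremal rays $R$, where $l(R)$ is the length.
Fujita found the maximum of $s(X)$ for $n\leq 4$. We extend his theorem to
every $n\geq 4$: the rays of fiber type and the divisorial rays with fibers of
dimension at least $(n-1)/2$ together contribute at most $2n-4$, and we
classify the case of equality. For $n=4$ these rays account for all of $s(X)$,
and for $n=5$ only the small rays of length two are left out. We also show that
$s(X)$ can be at least $2^{n/2}$, so the full sum has no polynomial bound.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$ and Picard number $\rho_X$.
Mukai's conjecture \cite{mukai}, in the form given in \cite{BCDD}, says that
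$\rho_X(\iota_X-1)\leq n$, where $\iota_X$ is the least anticanonical degree of
a rational curve on $X$. A proof has recently been posted \cite{openai}; see
also \cite{Li}. This inequality involves only the shortest rational curves.
Fujita \cite{Fuj} proposed to count every extremal ray $R$ with its own length
$l(R)$, the least anticanonical degree of a rational curve in $R$. He set
\[
s(X):=\sum_{R\subset\NE(X)\text{ extremal ray}}(l(R)-1),
\]
which is at least $\rho_X(\iota_X-1)$.

\begin{question}[{\cite[Question 1.3]{Fuj}}]
How large can $s(X)$ be in dimension $n$?
\end{question}

Throughout, $\Bl_{p,q}(\Q^n)$ is the blowing up of a smooth quadric
$\Q^n\subset\pr^{n+1}$ at two points whose joining line does not lie on $\Q^n$.
Fujita proved that $s(X)\leq n$ for $n\leq 4$, with equality exactly for the
products of projective spaces and for $\Bl_{p,q}(\Q^4)$
\cite[Theorem 1.4]{Fuj}. He observed that $s(\Bl_{p,q}(\Q^n))=2n-4$, and
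suggested that the manifolds with $s(X)>n$ are special enough to be classified
\cite[Remark 1.5]{Fuj}. In arbitrary dimension there are two bounds due to
Wi\'sniewski. The rays of fiber type contribute at most $n$
\cite[Theorems 1.1 and 2.2]{Wis91}, and $s(X)\leq\sum_{k=1}^n k\,b_{n-k}(X)$
in terms of Betti numbers \cite{Wis98}.

We find the sharp bound for the following class of rays, and show that the
remaining rays can contribute exponentially much.

\begin{definition}
An extremal ray is \emph{thick} if it is of fiber type, or if it contracts a
divisor onto a variety of dimension at most $(n-1)/2$. We write $s'(X)$ for the
sum of $l(R)-1$ over the thick rays.
\end{definition}

\begin{thm}[Main Theorem]\label{main}
\leavevmode
\begin{enumerate}[\rm(i)]
\item
Every Fano manifold $X$ of dimension $n\geq 4$ satisfies
\[
s'(X)\leq 2n-4.
\]
Equality holds if and only if $X\simeq\Bl_{p,q}(\Q^n)$, or $n=4$ and $X$ is a
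product of projective spaces.
\item
For $0\leq k<n/2$ there is an $n$-dimensional Fano manifold $X_{n,k}$ having
$2^k$ distinct extremal rays of length $n-2k+1$, each of which contracts a copy
of $\pr^{n-k}$ to a point. Hence, for every $n\geq 2$,
\[
\max_{\dim X=n}s(X)\ \geq\ \max_k\,2^k(n-2k)\ \geq\ 2^{n/2}.
\]
\item
For $r\geq 2$ and $k\geq 1$ there is a toric Fano manifold $X$ of dimension
$(2r-1)(2k+1)-1$ such that $-K_X$ is divisible by $r$ and
$s(X)\geq 2(r-1)\binom{2k+1}{k}$.
\end{enumerate}
\end{thm}

By Theorem \ref{wis} below, every ray of length at least two on a fourfold is
thick. So the case $n=4$ of (i) is Fujita's theorem, of which we obtain a new
proof. On a fivefold, a ray of length at least two is either thick or small of
length two. This gives the following.

\begin{corollary}
Let $X$ be a Fano fivefold with no small extremal ray of length two. Then
$s(X)\leq 5$, with the single exception $X\simeq\Bl_{p,q}(\Q^5)$, for which
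$s(X)=6$.
\end{corollary}

Some restriction on the rays in (i) is necessary, since $s(X_{6,2})\geq 8$ and
$s(X_{7,2})\geq 12$. By (iii), the exponential growth persists for toric
manifolds and under any fixed lower bound on the index. On the other hand, the
bound $n$ remains true in all dimensions for the rays passing through one point.

\begin{thm}\label{point}
Let $X$ be a smooth projective variety of dimension $n$. Let $R_1,\dots,R_m$ be
distinct $K_X$-negative extremal rays whose exceptional loci
$E_{R_1},\dots,E_{R_m}$ have a common point. Then
\[
\sum_{i=1}^m(l(R_i)-1)\leq\min_i\,\dim E_{R_i}\leq n.
\]
If the sum equals $n$, then $X$ is a product of projective spaces.
\end{thm}

This extends \cite[Proposition 2.12]{Fuj}, which treats two rays. For linearly
independent rays the inequality is the usual estimate for chains of rational
curves \cite{BCDD,ACO}. We remove the independence hypothesis by choosing the
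order of the chain.

\begin{remark}
We do not determine the maximum of $s(X)$ for any $n\geq 5$. The lower bound
$\max_k2^k(n-2k)$ is exact for $n\leq 4$ and equals $6$ for $n=5$; we do not
know whether it is always exact. For $n=5$, what is missing is control of the
small rays of length two; the construction of $X_{5,2}$ gives four of them.
For $n\geq 6$ we also do not know whether (i) holds for the sum over all rays
that are not small.
\end{remark}

\smallskip

\noindent\textbf{Notation and terminology.}
We work over $\C$. The spaces $\NC(X)$ and $\ND(X)$ have real coefficients. For
a closed subset $Z\subset X$, the span of the classes of curves in $Z$ is
$\NC(Z,X)\subset\NC(X)$. The contraction of an extremal ray $R$ is $\varphi_R$,
and $E_R$ is its exceptional locus, so $E_R=X$ if $R$ is of fiber type. A
\emph{curve of $R$} is a curve whose class lies in $R$. If $R$ is not small, we
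put
\[
f(R):=\dim E_R-\dim\varphi_R(E_R).
\]
In that case the fiber of $\varphi_R$ through a point of $E_R$ is connected,
lies in $E_R$, and has all its components of dimension at least $f(R)$. A
divisorial ray $R$ is thick if and only if $f(R)\geq(n-1)/2$.

\section{Preliminaries}

\subsection{Extremal contractions}

In this subsection and the next, $X$ is a smooth projective variety of dimension
$n$, and extremal rays are $K_X$-negative. Recall that a class in $\ND(X)$ which
vanishes on $R$ is a pullback under $\varphi_R$. If $R$ is divisorial, then
$E_R$ is the only prime divisor which is negative on $R$. If $R$ is of fiber
type, no prime divisor is negative on $R$.

\begin{thm}[{\cite[Theorem 1.1]{Wis91}}]\label{wis}
Every irreducible component $Z$ of $E_R$ satisfies
$l(R)-1\leq 2\dim Z-\dim\varphi_R(Z)-n$. In particular $l(R)-1\leq f(R)$ if $R$
is of fiber type, and $l(R)-1\leq f(R)-1$ if $R$ is divisorial.
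\end{thm}

We often use the following fact.

\begin{remark}\label{contain}
Let $D$ be a $\Q$-Cartier prime divisor on a projective variety, and let $Z$ be
a connected closed subset meeting $D$. If $(D\cdot C)\leq 0$ for all curves
$C\subset Z$, then $Z\subset D$. Indeed, otherwise some curve in $Z$ would meet
$D$ without lying in it.
\end{remark}

\begin{lemma}\label{attach}
Let $R$ be an extremal ray which is not small, and let $W\subset E_R$ be an
irreducible closed subset on which $\varphi_R$ is finite. Then there is an
irreducible closed subset $W'$ with
\[
W\subset W'\subset E_R,\qquad \varphi_R(W')=\varphi_R(W),\qquad
\dim W'\geq\dim W+f(R).
\]
\end{lemma}

\begin{proof}
For each $w\in W$ choose a component $F_w\ni w$ of the fiber of $\varphi_R$
through $w$. One of the finitely many components of
$\varphi_R^{-1}(\varphi_R(W))$ contains $F_w$ for a dense set of points $w$.
Take it as $W'$.
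\end{proof}

\subsection{Ordering the extremal rays}

Let $R_1,\dots,R_m$ be distinct extremal rays, let $C_i$ be a curve of $R_i$,
and fix an ample divisor $A$. For $M\in\ND(X)$ set
\[
\tau_i:=-\frac{(M\cdot C_i)}{(A\cdot C_i)},
\]
so that $M+\tau_iA$ vanishes on $R_i$. For general $M$ the $\tau_i$ are
distinct. We say that the rays are \emph{ordered by $M$} if
$\tau_1<\dots<\tau_m$. This is the order in which a line crosses the hyperplanes
$R_i^\perp$, as in the line shellings of \cite{BM}. Any given ray $R$ can be
made the last one, by taking $M$ close to the pullback $L$ of an ample divisor
under $\varphi_R$. It can be made the first one by taking $M$ close to $-L$.

\begin{lemma}\label{order}
Suppose that the rays are ordered by $M$. Let $W_0$ be a point, and let
$W_1,\dots,W_j$ be closed subsets of $X$ with
$\varphi_{R_i}(W_i)\subset\varphi_{R_i}(W_{i-1})$ for $1\leq i\leq j$. Then
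$M+\tau_jA$ is nef on $W_j$. If $j<m$, then $\varphi_{R_{j+1}}$ is finite on
$W_j$.
\end{lemma}

\begin{proof}
By induction $M+\tau_jA$ is nef on $W_{j-1}$; this is trivial for $j=1$. This
class is a pullback under $\varphi_{R_j}$, so it is also nef on $W_j$. Hence
$M+\tau_{j+1}A$ is positive on every curve in $W_j$, and $W_j$ contains no curve
of $R_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $x$ be a common point, and let $R$ be one of the rays. The locus $E_R$ is
covered by rational curves of $R$ \cite{Kaw}. Choose one through $x$ of least
anticanonical degree, and let $H\subset\Rat(X)$ be an irreducible component
containing it. Then $\dim H\geq n+l(R)-3$ \cite[II.1--2]{Kol}. Let $U\to H$ be
the universal family, and consider the evaluation map
$U\times_HU\to X\times X$. By bend-and-break and the minimality of the degree,
its fibers over the points $(x,y)$ with $y\neq x$ are finite, and some of them
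are nonempty. So the closure $\Gamma_R$ of its image is irreducible of dimension
at least $n+l(R)-1$. Moreover $(x,x)\in\Gamma_R\subset E_R\times E_R$, and
$\varphi_R(y)=\varphi_R(z)$ for all $(y,z)\in\Gamma_R$.

Order the rays by a class $M$ in such a way that $E_{R_m}$ has the least
dimension. Starting from $W_0:=\{x\}$, we define irreducible closed subsets
$W_i\ni x$. Let $V_i$ be a component of $\Gamma_{R_i}\cap(W_{i-1}\times X)$
through $(x,x)$, and let $W_i\subset E_{R_i}$ be its second projection. Then
$\varphi_{R_i}(W_i)\subset\varphi_{R_i}(W_{i-1})$. Since $X\times X$ is smooth,
\[
\dim V_i\geq\dim W_{i-1}+l(R_i)-1.
\]
By Lemma \ref{order}, $\varphi_{R_i}$ is finite on $W_{i-1}$, so $V_i\to W_i$ is
finite. Therefore $\sum_i(l(R_i)-1)\leq\dim W_m\leq\dim E_{R_m}$.

If the sum equals $n$, then all the $R_i$ are of fiber type. A smooth projective
$n$-fold having distinct rays of fiber type with $\sum_i(l(R_i)-1)=n$ is a
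product of projective spaces by \cite[Theorem 2.11]{Fuj}.
\end{proof}

\subsection{Two results on Fano manifolds}

Our main tool for disjoint divisors is Casagrande's Mori program for the
negative of a prime divisor.

\begin{thm}[{\cite[Proposition 2.4, Lemmas 2.6 and 2.7]{Cas}}]\label{cas}
Let $E$ be a prime divisor on a Fano manifold $X$. There is a sequence
$X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_k$ of normal
$\Q$-factorial projective varieties, in which $X_i\dashrightarrow X_{i+1}$ is
the divisorial contraction or the flip of an extremal ray $Q_i$, with the
following properties.
\begin{enumerate}[\rm(1)]
\item
The transform $E^{(i)}\subset X_i$ of $E$ is a prime divisor, and
$(E^{(i)}\cdot Q_i)>0$ for $i<k$. The subspace $\NC(E^{(k)},X_k)$ has
codimension at most one in $\NC(X_k)$.
\item
If $i<k$ and $Q_i\not\subset\NC(E^{(i)},X_i)$, then $Q_i$ is divisorial and
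$X_i\dashrightarrow X$ is an isomorphism near its exceptional divisor. The
corresponding divisor $G_i\subset X$ is a $\pr^1$-bundle whose fibers have
positive intersection with $E$.
\item
The divisors $G_i$ in {\rm(2)} are pairwise disjoint.
\end{enumerate}
\end{thm}

\begin{proposition}\label{blowpt}
Let $X$ be a Fano manifold of dimension $n\geq 4$ with a divisorial ray $R$ such
that $f(R)=l(R)=n-1$. If $s(X)\geq 2n-4$, then $X\simeq\Bl_{p,q}(\Q^n)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.1]{AO}, $\varphi_R$ is the blowing up of a point on a smooth
variety. Such Fano manifolds are classified in \cite[Th\'eor\`eme 1.1]{BCW}, and
\cite[Remark 3.5]{Fuj} computes $s(X)$ for each of them. The values are $n-1$,
$n-2$ and $2n-2-d$ with $2\leq d\leq n$, and the case $d=2$ is
$\Bl_{p,q}(\Q^n)$.
\end{proof}

\section{Fano manifolds having thick divisorial rays}\label{sec:thick}

In this section $X$ is a Fano manifold of dimension $n\geq 4$. Let $\sF$ be the
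set of rays of fiber type, let $\sD$ be the set of thick divisorial rays, and
put $\sE:=\{E_R\mid R\in\sD\}$. Different rays may have the same divisor. Every
$R\in\sD$ has $f(R)\geq 2$. A \emph{partner} of $E\in\sE$ is a member of $\sE$
disjoint from $E$.

\subsection{The exceptional divisors}

\begin{lemma}\label{basic}
Let $R\in\sD$.
\begin{enumerate}[\rm(1)]
\item
A prime divisor which meets $E_R$ contains a curve of $R$. Hence it meets every
prime divisor which is positive on $R$.
\item
Let $R'\in\sD\setminus\{R\}$. Suppose that $E':=E_{R'}$ meets $E_R$ and
$(E'\cdot R)\leq 0$. Then $f(R)=f(R')=(n-1)/2$, and the class of every curve in
$E'$ lies in $R+R'$. In particular $-E'$ is nef on $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f(R)\geq 2$. In (2), Remark \ref{contain} shows that
$E'$ contains a nontrivial fiber $F$ of $\varphi_R$. Since $\varphi_{R'}$ is
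finite on $F$,
\[
\frac{n-1}{2}\leq f(R)\leq\dim F\leq\dim\varphi_{R'}(E')=n-1-f(R')
\leq\frac{n-1}{2}.
\]
So equality holds throughout, and $\varphi_{R'}(F)=\varphi_{R'}(E')$. It follows
that $\NC(E',X)$ is the plane spanned by $R$ and $R'$. As both rays are
extremal, this plane meets $\NE(X)$ in $R+R'$.
\end{proof}

For $E\in\sE$ we set
\[
d(E):=\sum_{R\in\sD,\ E_R=E}f(R)\ +\sum_{R\in\sF,\ (E\cdot R)=0}f(R).
\]

\begin{lemma}\label{inside}
For $E\in\sE$ and $x\in E$, there is an irreducible closed subset $W\subset E$
through $x$ such that $\dim W\geq d(E)$ and $-E$ is nef on $W$. In particular
$d(E)\leq n-1$.
\end{lemma}

\begin{proof}
Order the rays $R_1,\dots,R_m$ occurring in $d(E)$ by a general class $M$ very
close to $-E$. Then $\tau_i$ is close to $(E\cdot C_i)/(A\cdot C_i)$, which is
negative for the divisorial rays and zero for the others. So the divisorial rays
come first, say $R_1,\dots,R_j$, and $-E-(M+\tau_jA)$ is ample.

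Start from $W_0:=\{x\}$, and obtain $W_i\supset W_{i-1}$ by applying Lemma
\ref{attach} to $R_i$ and $W_{i-1}$. The required finiteness is given by Lemma
\ref{order}. Each $W_i$ lies in $E$; for $i>j$ this follows from Remark
\ref{contain}. We have $\dim W_m\geq d(E)$. By Lemma \ref{order},
$M+\tau_jA$ is nef on $W_j$, hence so is $-E$. For $i>j$ the class $-E$ is a
pullback under $\varphi_{R_i}$, so it remains nef on $W_i$. Take $W:=W_m$.
\end{proof}

\subsection{Links between disjoint divisors}

\begin{definition}
Let $\psi\colon G\to T$ be either a $\pr^1$-bundle structure on a prime divisor
$G\subset X$, or the contraction of a ray of fiber type, in which case $G=X$.
Let $g$ be a curve contracted by $\psi$. We call $\psi$ a \emph{link} between
two partners $E,E'\in\sE$ if $(E\cdot g)>0$ and $(E'\cdot g)>0$. The link is
\emph{divisorial} if $G\neq X$.
\end{definition}

\begin{remark}\label{auto}
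For $\psi$ of either kind, a class in $\ND(X)$ which vanishes on $g$ restricts
on $G$ to a pullback from $T$. If $(E\cdot g)>0$, then $\psi$ links $E$ with
every partner $E'$ which meets $G$: otherwise $E'$ would contain a fiber of
$\psi$ by Remark \ref{contain}, and so would meet $E$. For a link, no contracted
curve lies in $E$ or in $E'$. Hence $G\cap E\to T$ and $G\cap E'\to T$ are
finite and surjective.
\end{remark}

\begin{lemma}\label{one}
One morphism $\psi$ cannot link $E\in\sE$ with two different partners.
\end{lemma}

\begin{proof}
Suppose that $\psi$ links $E$ with $E'=E_{R'}$, where $R'\in\sD$, and with
$E''$. The class $D:=(E'\cdot g)E''-(E''\cdot g)E'$ restricts on $G$ to a
pullback from $T$. It is trivial on $G\cap E$, which maps onto $T$, so it is
numerically trivial on $G$. By Lemma \ref{basic}~(1), $G$ contains a curve of
$R'$. Thus $(D\cdot R')=0$. This gives $(E''\cdot R')<0$, and so $E''=E'$.
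\end{proof}

\begin{lemma}\label{transfer}
Let $\psi\colon G\to T$ link $E$ with $E'=E_{R'}$, where $R'\in\sD$.
\begin{enumerate}[\rm(1)]
\item
Let $Z\subset G\cap E$ be an irreducible closed subset on which $-E$ is nef.
Then there is an irreducible closed subset $Z'\subset G\cap E'$ such that
$\psi(Z')=\psi(Z)$, $\dim Z'=\dim Z$, and $\varphi_{R'}$ is finite on $Z'$.
\item
We have $d(E)+f(R')\leq n-1+\codim_XG$.
\item
The divisor $-E$ is not nef on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z'$ be a component of $\psi^{-1}(\psi(Z))\cap E'$ which maps onto
$\psi(Z)$. Then $\dim Z'=\dim Z$ by Remark \ref{auto}. The class
$D:=(E\cdot g)E'-(E'\cdot g)E$ restricts on $G$ to a pullback from $T$. On $Z$
it is a positive multiple of $-E$, hence nef. So it is also nef on $Z'$, where
it is a positive multiple of $E'$. As $(E'\cdot R')<0$, the set $Z'$ contains no
curve of $R'$.

(2), (3) In the situation of (1) we get
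$\dim Z\leq\dim\varphi_{R'}(E')=n-1-f(R')$. For (2), take $W$ as in Lemma
\ref{inside} through a point of $G\cap E$, and let $Z$ be a component of
$W\cap G$. If $-E$ were nef on $E$, we could take for $Z$ a component of
$G\cap E$. This would give $f(R')\leq 1$, which is false.
\end{proof}

\begin{proposition}\label{exist}
Let $E\in\sE$. With at most one exception, every partner of $E$ is joined to $E$
by a divisorial link. These links can be chosen so that the divisors $G$
belonging to different partners are disjoint.
\end{proposition}

\begin{proof}
Apply Theorem \ref{cas} to $E$. By Remark \ref{auto} and Lemma \ref{one}, it is
enough to show that at most one partner is disjoint from all the divisors $G_i$.

Let $D$ be such a partner. We claim that $X\dashrightarrow X_i$ is an
isomorphism near $D$ for every $i$. Suppose that this holds for some $i<k$. Then
the image $D^{(i)}$ of $D$ is disjoint from $E^{(i)}$, and we have to show that
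it is disjoint from the exceptional locus of $Q_i$. If
$Q_i\not\subset\NC(E^{(i)},X_i)$, this follows from $D\cap G_i=\emptyset$.
Otherwise $(D^{(i)}\cdot Q_i)=0$. Then a nontrivial fiber of the contraction of
$Q_i$ which met $D^{(i)}$ would lie in $D^{(i)}$, by Remark \ref{contain}. This
is impossible, since every such fiber meets $E^{(i)}$. The claim follows.

Now let $D_1=E_{R}$, with $R\in\sD$, and $D_2$ be two such partners. Both
$D_1^{(k)}$ and $D_2^{(k)}$ vanish on $\NC(E^{(k)},X_k)$, which has codimension
at most one. So their numerical classes are positive multiples of each other.
Since $X\dashrightarrow X_k$ is an isomorphism near $D_1$, we get
$(D_2\cdot R)<0$. Hence $D_2=D_1$.
\end{proof}

\begin{proposition}\label{three}
No four members of $\sE$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Suppose that $E_i=E_{R_i}$, with $R_i\in\sD$ and $1\leq i\leq 4$, are pairwise
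disjoint. By Proposition \ref{exist}, each $E_i$ is linked with two of the other
three by disjoint divisors $G_i$ and $G'_i$. By Lemma \ref{basic}~(1), neither
of these is positive on $R_i$. So each of them contains a whole nontrivial fiber
of $\varphi_{R_i}$, by Remark \ref{contain}.

We may assume that $G_1$, with fiber $g$, links $E_1$ with $E_2$. Let
$Z\subset G_1$ be a component of a nontrivial fiber of $\varphi_{R_1}$, and let
$Z'\subset E_2$ be given by Lemma \ref{transfer}~(1). Then
\[
\dim Z'\geq f(R_1)\geq\frac{n-1}{2}\geq\dim\varphi_{R_2}(E_2),
\]
and $\varphi_{R_2}$ is finite on $Z'$. So $Z'$ meets every nontrivial fiber of
$\varphi_{R_2}$. In particular it meets both $G_2$ and $G'_2$.

Every curve in $Z'$ has the same image in the base of $G_1$ as some curve in
$Z$. So its class lies in $\R R_1+\R[g]$. It also has degree zero on $E_1$.
Hence all curves in $Z'$ are numerically proportional in $X$. Since
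$\dim Z'\geq 2$, one of these curves lies in $G_2$, and $G'_2$ has degree zero
on it. Thus $G'_2$ is numerically trivial on $Z'$, and $Z'\subset G'_2$ by
Remark \ref{contain}. This contradicts $G_2\cap G'_2=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{main} (i)}

We keep the notation of Section \ref{sec:thick}, and we bound lengths by Theorem
\ref{wis}. The manifolds named in the statement attain the bound: the two
exceptional divisors of $\Bl_{p,q}(\Q^n)$ give thick rays of length $n-1$, and a
product of projective spaces has $s'(X)=n$.

If $\sD=\emptyset$, then Theorem \ref{point} gives $s'(X)\leq n\leq 2n-4$, with
equality only if $n=4$ and $X$ is a product of projective spaces. From now on we
assume $\sD\neq\emptyset$. We show that $s'(X)\leq 2n-4$, and that equality
forces $X\simeq\Bl_{p,q}(\Q^n)$. Note that $n-1\leq 2n-5$.

\medskip
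\noindent\emph{Case 1: there are $R,R'\in\sD$ such that $E':=E_{R'}$ meets $E_R$
and $(E'\cdot R)=0$.}

By Lemma \ref{basic}~(2), the only extremal rays having a curve in $E'$ are $R$
and $R'$. By Lemma \ref{basic}~(1), the divisor of any other ray in $\sD$ is a
partner of $E'$. Moreover $-E'$ is nef on $E'$, so $E'$ is not linked with any
partner, by Lemma \ref{transfer}~(3). By Proposition \ref{exist}, $E'$ has at
most one partner.

If it has none, then the loci of all thick rays contain $E_R\cap E'$, and
$s'(X)\leq n-1$ by Theorem \ref{point}. Suppose that it has a partner $E''$. A
ray of fiber type would either have a curve in $E'$ or link $E'$ with $E''$, so
$\sF=\emptyset$. Since $f(R)=f(R')=(n-1)/2$, Lemma \ref{inside} gives
\[
s'(X)\leq(n-3)+(d(E'')-1)\leq 2n-5.
\]

In the remaining cases we may assume the following.
\begin{equation}\label{pos}
\text{If $R\in\sD$ and $E'\in\sE\setminus\{E_R\}$ meets $E_R$, then
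$(E'\cdot R)>0$.}
\end{equation}
By Lemma \ref{basic}~(1), meeting is then an equivalence relation on $\sE$.

\medskip
\noindent\emph{Case 2: any two members of $\sE$ meet.}

By \eqref{pos}, $(E_{R'}\cdot R)\neq 0$ for all $R,R'\in\sD$. Order all thick
rays $R_1,\dots,R_m$ by a class $M$ such that $R_1\in\sD$. Let $W_0$ be a point
of $E_{R_1}$. We obtain $W_i$ by applying Lemma \ref{attach} to $R_i$ and a
component of $W_{i-1}\cap E_{R_i}$; the finiteness comes from Lemma \ref{order}.

We check that this intersection is nonempty when $i\geq 2$ and $R_i\in\sD$. Let
$R_j$ be the last divisorial ray before $R_i$. Then $W_j\subset W_{i-1}$, and
$W_j$ contains a curve of $R_j$. This curve meets $E_{R_i}$.

At step $i$ the dimension grows by at least
$f(R_i)-\codim_XE_{R_i}\geq l(R_i)-1$. At the first step it grows by at least
$f(R_1)\geq l(R_1)$. Hence $s'(X)\leq n-1$.

\medskip
\noindent\emph{Case 3: there are at least two equivalence classes in $\sE$.}

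We first show that each class has one element. Suppose that $E'\neq E''$ meet,
and let $E$ belong to another class. By Proposition \ref{exist}, we may assume
that a divisor $G$ links $E$ with $E'$. By \eqref{pos} and Lemma
\ref{basic}~(1), $E''$ meets $G$. So $G$ also links $E$ with $E''$, contrary to
Lemma \ref{one}.

Thus the members of $\sE$ are pairwise disjoint. By Proposition \ref{three},
there are two or three of them. Write them as $E_i=E_{R_i}$ with $R_i\in\sD$. By
Remark \ref{auto}, a ray in $\sF$ is either positive on all the $E_i$ or trivial
on all of them.

Suppose that $\sE=\{E_1,E_2,E_3\}$. By Lemma \ref{one}, every ray in $\sF$ is
trivial on the $E_i$. By Proposition \ref{exist}, each $E_i$ is linked with
another one. So we may assume that $E_1$ is linked with both $E_2$ and $E_3$.
Lemma \ref{transfer}~(2) gives
\[
d(E_1)\leq n-2,\qquad d(E_2)\leq n-f(R_1),\qquad d(E_3)\leq n-f(R_1).
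\]
Two rays in $\sD$ with divisor $E_1$ would give $d(E_1)\geq n-1$, so $R_1$ is
the only one. Therefore
\[
s'(X)\leq f(R_1)+d(E_2)+d(E_3)-3\leq 2n-3-f(R_1)\leq 2n-5.
\]

Suppose that $\sE=\{E_1,E_2\}$ and that some ray in $\sF$ is positive on the
$E_i$. Its contraction is a link with $G=X$. By Lemma \ref{transfer}~(2),
$d(E_2)\leq n-1-f(R_1)\leq n-3$. So the rays in $\sD$ with divisor $E_2$
contribute at most $n-4$. The loci of all other thick rays contain $E_1$, so
these rays contribute at most $n-1$ by Theorem \ref{point}. Again
$s'(X)\leq 2n-5$.

Finally, suppose that $\sE=\{E_1,E_2\}$ and that every ray in $\sF$ is trivial
on the $E_i$. By Lemma \ref{inside},
\[
s'(X)\leq d(E_1)+d(E_2)-\sum_{R\in\sF}f(R)-\#\sD\leq 2n-4.
\]
If $s'(X)=2n-4$, then $\sF=\emptyset$, $\sD=\{R_1,R_2\}$ and
$l(R_i)=f(R_i)=n-1$. Hence $X\simeq\Bl_{p,q}(\Q^n)$ by Proposition \ref{blowpt}.
\qed

\subsection{Proof of Theorem \ref{main} (ii)}

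We take $X_{n,0}:=\pr^n$. Let $k\geq 1$ and put $a:=n-k>k$. Choose quadratic
forms $q_1,\dots,q_k$ in $x_0,\dots,x_a$ which define smooth quadrics in $\pr^a$
with simple normal crossings. Consider the smooth quadric
\[
Q_j:=\{uv=q_j(x)\}\subset\pr^{a+2}.
\]
The equations $x_0=\dots=x_a=0$ cut out two reduced points $p^+,p^-$ on $Q_j$.
Let $Y_j\subset\pr^a\times Q_j$ be the blowing up of these points, with
exceptional divisors $G_j^+$ and $G_j^-$. Then $Y_j\to\pr^a$ is a conic bundle
with discriminant $\{q_j=0\}$, and $G_j^\pm$ are disjoint sections. Let $H$ and
$h_j$ be the pullbacks of the hyperplane classes of $\pr^a$ and $Q_j$. We have
\[
H=h_j-G_j^+-G_j^-,\qquad -K_{Y_j}=(a+1)h_j-a(G_j^++G_j^-),
\]
and hence $-K_{Y_j/\pr^a}=h_j-H$. Define
\[
X=X_{n,k}:=Y_1\times_{\pr^a}\dots\times_{\pr^a}Y_k\ \subset\
\pr^a\times Q_1\times\dots\times Q_k.
\]
Near a point where $Y_j\to\pr^a$ is not smooth, $Y_j$ is given by $uv=q_j$ in
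the product of $\C^2$ and an affine chart of $\pr^a$. The $q_j$ which vanish at
a given point of $\pr^a$ are part of a system of local coordinates there. So $X$
is smooth of dimension $a+k=n$. It is connected, since its fibers over $\pr^a$
are. The divisor
\[
-K_X=(a+1-k)H+h_1+\dots+h_k
\]
is ample, so $X$ is a Fano manifold.

The class $h_j-G_j^{\mp}=H+G_j^{\pm}$ defines the projection from $p^{\mp}$, so
it is nef. It is trivial on $G_j^{\pm}$ and ample on $G_j^{\mp}$. Therefore
$L_j^\pm:=2h_j-G_j^{\mp}$ is nef on $Y_j$, and it has degree zero exactly on the
curves in $G_j^\pm$.

For $\epsilon\in\{+,-\}^k$, let $L_\epsilon$ be the sum of the pullbacks to $X$
of the $L_j^{\epsilon_j}$, and put
\[
P_\epsilon:=G_1^{\epsilon_1}\times_{\pr^a}\dots\times_{\pr^a}G_k^{\epsilon_k}
\simeq\pr^a.
\]
Then $L_\epsilon$ is nef, and it is trivial on $P_\epsilon$. Conversely, let $C$
be a curve with $(L_\epsilon\cdot C)=0$. Then $(h_j\cdot C)=0$ for all $j$, so
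$(H\cdot C)>0$. Thus the image of $C$ in each $Y_j$ is a curve, and this curve
lies in $G_j^{\epsilon_j}$. Hence $C\subset P_\epsilon$.

So $L_\epsilon$ supports an extremal ray $R_\epsilon$ whose curves are exactly
the curves in $P_\epsilon$. The $P_\epsilon$ are pairwise disjoint, so these
$2^k$ rays are distinct. A line in $P_\epsilon$ has anticanonical degree
$a+1-k$, which gives $l(R_\epsilon)=n-2k+1$.

Finally, $2^k(n-2k)$ equals $2^{n/2}$ for $n$ even and $k=(n-2)/2$. It equals
$3\cdot 2^{(n-3)/2}>2^{n/2}$ for $n$ odd and $k=(n-3)/2$. \qed

\subsection{Proof of Theorem \ref{main} (iii)}

We repeat each Cox coordinate of the toric del Pezzo variety of \cite{VK} $r$
times. For the description of toric varieties and their nef cones by torus
quotients, see \cite[Chapters 14 and 15]{CLS}.

Put $m:=2k+1$. Let the torus with character lattice
$\Lambda:=\Z e_0\oplus\dots\oplus\Z e_m$ act on $\C^{2rm}$ with the weights
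$e_i$ and $e_0+e_i$ for $1\leq i\leq m$, each taken $r$ times. These weights lie
in an open half-space, and their sum is
\[
\kappa=r(me_0+2e_1+\dots+2e_m).
\]
Write a character as $te_0+\sum_{i=1}^m a_ie_i$. In the region where all $a_i$
are positive, the walls spanned by the weights are the hyperplanes
$t=\sum_{i\in I}a_i$ for $I\subset\{1,\dots,m\}$. As $m$ is odd, $\kappa$ lies
on none of them. Its chamber is given by
\begin{equation}\label{chamber}
\sum_{i\in I}a_i<t\quad(\#I=k),\qquad t<\sum_{i\in J}a_i\quad(\#J=k+1);
\end{equation}
these inequalities already imply that all $a_i$ are positive.

Let $X$ be the quotient defined by $\kappa$. At a semistable point, the weights
of the nonzero coordinates include one of $e_i$, $e_0+e_i$ for every $i$, and
both for some $i$. So they generate $\Lambda$, and $X$ is a smooth projective
toric variety of dimension $2rm-(m+1)$. The unstable locus has codimension at
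least $r\geq 2$. Hence $\operatorname{Pic}(X)=\Lambda$, $-K_X=\kappa$, and the
ample cone is \eqref{chamber}. In particular $X$ is a Fano manifold, and $-K_X$
is divisible by $r$.

The permutations of the $a_i$, together with the involution
$t\mapsto\sum_ia_i-t$, permute the $2\binom{m}{k}$ inequalities \eqref{chamber}
transitively. So each of them defines a facet of the nef cone. Thus $X$ has
$2\binom{m}{k}$ extremal rays, each of length at least $r$. \qed

\end{document}
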